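\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,microtype,hyperref,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{A short proof of the homotopy theorem for Oka theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Studer's homotopy theorem for sheaves on Stein spaces. Its main step is one gluing over two compact sets, carried out on a minimal counterexample. Neither $\cC$-covers nor complexes of local sections are needed.
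\end{abstract}

\maketitle

\section{introduction}

\subsection{Motivation}
An Oka principle says that homotopy theory cannot tell the holomorphic solutions of a problem on a Stein space from the continuous ones. Here are a classical and a recent instance.

\begin{thm}[Gromov~\cite{Gromov89}, Forstneri\v c, Prezelj~\cite{FP}]
For an elliptic submersion onto a Stein manifold, the inclusion of the holomorphic sections into the continuous sections is a weak homotopy equivalence.
\end{thm}

\begin{thm}[Kutzschebauch, L\'arusson, Schwarz~\cite{KLS}]
Let $K$ be a maximal compact subgroup of a reductive complex Lie group $G$. For maps from a reduced Stein $G$-space to a $G$-elliptic manifold, the inclusion of the holomorphic $G$-maps into the continuous $K$-maps is a weak homotopy equivalence.
\end{thm}

Studer~\cite{Studer} isolated the topological content of such results in one theorem on sheaves, Theorem~\ref{t1} below. It is an analytic counterpart of Gromov's homomorphism theorem~\cite[p.~77]{Gromov86} and is applied, for example, in~\cite{IK,KLS}. The only proof we know of is the original one, which develops the method of~\cite{FP,Gromov89} and has three stages. Local sections are first joined by higher homotopies into a complex over the nerve of a cover, by repeated refinements in which the covering dimension is kept under control. The cover is then refined to a $\cC$-cover, whose existence rests on Grauert's bump method~\cite{Forstneric,HL}. Finally the complex is collapsed to a section by a recursion over $\cC$-strings and a passage to the limit.

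Of these steps our proof keeps only the limit. We take a minimal holomorphically convex compact set on which the conclusion fails and cut a small cap off it. The conclusion holds on the cap by the local hypothesis, on the remainder by minimality, and on the slice between them by induction. One use of the gluing hypothesis then gives a contradiction. The complex analysis involved consists of three basic properties of Stein spaces, listed in Subsection~\ref{compact}.

\subsection{Results}
The notions below are those of~\cite{Studer}, phrased in terms of germs. We write $I=[0,1]$ and let $s,t$ range over $I$. A \emph{ball} $\D$ is a space homeomorphic to a closed Euclidean ball; a point is a ball with empty boundary. Spaces of maps carry the compact open topology, and $A^\circ$ is the interior of $A$.

A \emph{sheaf of topological spaces} on $X$ is a sheaf $\Phi$ with a topology on each $\Phi(U)$, such that restrictions are continuous and $U\mapsto C(\D,\Phi(U))$ is a sheaf for every ball $\D$. It is \emph{complete metric} if each $\Phi(U)$ is a complete metric space. In an \emph{inclusion} $\Phi\hookrightarrow\Psi$ of such sheaves, $\Phi(U)$ has the subspace topology.

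A \emph{$\Phi$-family} over a set $K\subset X$ is a continuous map $\D\to\Phi(U)$, where $U$ is an open neighborhood of $K$ which may be shrunk at will. An identity between families over $K$ is meant to hold on one neighborhood of $K$ for all the parameter values concerned. A \emph{deformation} is a family $f_t$, with ball $\D\times I$, which is independent of $t$ on $\partial\D$.

\begin{definition}\label{local}
An inclusion $\Phi\hookrightarrow\Psi$ is a \emph{local weak homotopy equivalence} if, over each point of $X$, every $\Psi$-family with boundary values in $\Phi$ can be deformed to a $\Phi$-family.
\end{definition}

\begin{definition}\label{flexible}
Let $A,B\subset X$ be compact. A \emph{triple} $(a,b,c_s)$ consists of $\Phi$-families $a$ over $A$ and $b$ over $B$ and a deformation $c_s$ in $\Phi$ from $a$ to $b$ over $A\cap B$. The pair $(A,B)$ is \emph{weakly flexible} for $\Phi$ if every triple admits a deformation through triples $(a_t,b_t,c_{s,t})$ such that $c_{s,1}$ is independent of $s$ and $a_t|A^\circ$ stays in any prescribed neighborhood of $a|A^\circ$ in $C(\D,\Phi(A^\circ))$. It is \emph{ordered flexible} if one can even keep $a_t|A^\circ=a|A^\circ$.
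\end{definition}

A compact subset of a complex space is a \emph{Stein compact} if it has arbitrarily small Stein neighborhoods. A compact $C\subset B$ is \emph{$\cO(B)$-convex} if for each $p\in B\setminus C$ some function $g$ holomorphic near $B$ satisfies $|g|<|g(p)|$ on $C$. We admit the empty set in both notions. This is harmless, since disjoint pairs are trivially ordered flexible.

\begin{definition}
We call $(A,B)$ a \emph{$\cC$-pair} if the four sets $A$, $B$, $A\cap B$, $A\cup B$ are Stein compacts, $A\cap B$ is $\cO(B)$-convex, and $A\setminus B$ and $B\setminus A$ have disjoint closures.
\end{definition}

\begin{theorem}[Studer~{\cite[Theorem 1]{Studer}}]\label{t1}
Let $\Phi\hookrightarrow\Psi$ be a local weak homotopy equivalence on a second countable reduced Stein space $X$. Suppose that $\Phi$ satisfies one of the following conditions.
\begin{enumerate}
\item The sheaf is complete metric, and $X$ is covered by open sets $U$ such that all $\cC$-pairs $(A,B)$ with $B\subset U$ are weakly flexible for it.
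\item $X$ is covered by open sets $U$ such that all $\cC$-pairs $(A,B)$ with $B\subset U$ are ordered flexible for the sheaf.
\end{enumerate}
Then $\Phi(X)$ is nonempty exactly when $\Psi(X)$ is. If $\Psi$ also satisfies one of the two conditions, then $\Phi(X)\hookrightarrow\Psi(X)$ is a weak homotopy equivalence.
\end{theorem}

Studer deduces this from a version for topological spaces in which suitable covers are part of the hypothesis.

\begin{definition}
A single compact set is a \emph{weakly flexible string} for $\Phi$. For $n\geq2$, a sequence $(A_1,\dots,A_n)$ of compact sets is such a string if $(A_i)_{i<n}$ and $(A_i\cap A_n)_{i<n}$ are, and the pair $(\bigcup_{i<n}A_i,A_n)$ is weakly flexible. A \emph{weakly flexible cover} is a locally finite cover $(A_1,A_2,\dots)$ whose initial segments are such strings. The sheaf $\Phi$ is \emph{weakly flexible} if every open cover is refined by one of these. \emph{Ordered flexible} strings, covers and sheaves are defined in the same way from ordered flexible pairs.
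\end{definition}

\begin{theorem}[Studer~{\cite[Theorem 2]{Studer}}]\label{t2}
The conclusions of Theorem~\ref{t1} hold on any paracompact Hausdorff space exhausted by compact sets of finite covering dimension, provided that the two conditions are replaced by: \textup{(1)} the sheaf is complete metric and weakly flexible; \textup{(2)} the sheaf is ordered flexible.
\end{theorem}

\begin{remark}
Our proof of Theorem~\ref{t1} is contained in Section~\ref{proofs} and does not use Theorem~\ref{t2}. The appendix gives a separate short proof of the latter. It keeps Studer's plan, but replaces his construction of the initial complex by a simpler one.
\end{remark}

\section{proofs}\label{proofs}

Let $X$ and $\Phi\hookrightarrow\Psi$ be as in Theorem~\ref{t1}, with no flexibility assumed of $\Psi$. We first enlarge $\Psi$ so that homotopies can be cut off. Then we treat compact sets (Proposition~\ref{main}) and pass to $X$ (Proposition~\ref{global}).

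The ingredients have the following ancestors. The enlargement is a variant of Gromov's sheaf $\Phi^*$~\cite[Section 2.2.1]{Gromov86}, with simplices of nearby points as in Alexander--Spanier theory. Induction on the real dimension of slices is Cartan's method for cubes~\cite{Cartan}, and our caps play the role of the bumps in~\cite{HL}. Using an extremal set to pass from stalks and two-set gluing to a global statement is the idea behind Brown--Gersten descent~\cite{BG}, which L\'arusson~\cite{Larusson} brought into Oka theory. The final limit is the customary one~\cite{Forstneric,Studer}.

\subsection{Formal families}
For a set $E$ let $\Delta(E)$ be the set of probability measures with finite support in $E$. If $E$ is finite, this is the simplex with vertex set $E$.

\begin{definition}
Fix a ball $\D$. For open $U\subset X$ consider the maps
$$f\colon\D\times\Delta(U)\to\Psi(U),\qquad (y,\mu)\mapsto f(y,\mu),$$
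which are continuous on $\D\times\Delta(E)$ for each finite $E\subset U$. They form a presheaf, since $\Delta(V)\subset\Delta(U)$ for $V\subset U$. A \emph{formal family} over $K\subset X$ is a section of the associated sheaf over a neighborhood of $K$, which again may be shrunk at will.
\end{definition}

Thus a formal family is given by such maps on the members of an open cover, any two of which agree near each point of the overlap. Conditions on formal families, and operations such as concatenation, refer to these local representatives. In particular we have deformations and triples of formal families.

A formal family \emph{lies in $\Phi$} over $K$ if near each point of $K$ it has a representative which is $\Phi$-valued and independent of $\mu$. By the sheaf axiom it is then an ordinary $\Phi$-family over $K$. A \emph{problem} is a formal family whose restriction to $\partial\D$ lies in $\Phi$. A \emph{solution} of a problem $f$ is a deformation $f_t$ of formal families such that $f_0=f$ and $f_1$ lies in $\Phi$.

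\begin{lemma}\label{point}
Every problem over a point $p$ has a solution.
\end{lemma}

\begin{proof}
Let $\delta_p$ be the Dirac measure at $p$. The formula $f(y,(1-t)\mu+t\delta_p)$ deforms a representative $f$ into an ordinary $\Psi$-family with boundary values in $\Phi$. Continue with the deformation given by Definition~\ref{local}.
\end{proof}

The variable $\mu$ provides cutoff functions. For any set $N\subset X$ the function $\mu\mapsto\mu(N)\in I$ is affine, hence continuous, on each simplex. So from a formal family $c_s$ with ball $\D\times I$ over an open set $W$ we obtain a formal family over $W$ by setting
$$c_{[N]}(y,\mu)=c_{\mu(N)}(y,\mu).$$
It equals $c_1$ over $W\cap N^\circ$ and $c_0$ over $W\setminus\overline N$. For those $y$ at which $c_s$ is independent of $s$, it equals $c_0$ over all of $W$.

\begin{lemma}\label{extend}
Let $f$ be a formal family over $Y\subset X$. Every deformation $f_t$ of $f$ over a compact set $K\subset Y$ extends to a deformation of $f$ over $Y$.
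\end{lemma}

\begin{proof}
Let $f_t$ be defined on an open set $W\supset K$, and let $N\subset W$ be a compact neighborhood of $K$. Take $f_{t\mu(N)}(y,\mu)$ over $W$ and $f$ outside $N$.
\end{proof}

\subsection{Compact sets}\label{compact}
From now on \emph{convex} means compact and $\cO(X)$-convex. A \emph{control set} for a $\Phi$-family $f$ over a compact set $K$ is an open neighborhood of $f|K^\circ$ in $C(\D,\Phi(K^\circ))$ in case (1) of Theorem~\ref{t1}, and the singleton $\{f|K^\circ\}$ in case (2). The goal of this subsection is the following.

\begin{proposition}\label{main}
Let $K\subset L$ be convex, let $f$ be a problem over $L$ which lies in $\Phi$ over $K$, and let $\cN$ be a control set for $f$ over $K$. Then $f$ has a solution $f_t$ over $L$ which is \emph{controlled}: the deformation lies in $\Phi$ over $K$, and $f_t|K^\circ\in\cN$ for all $t$.
\end{proposition}

We use three standard properties of Stein spaces (see~\cite{GR}).
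\begin{itemize}
\item $X$ is exhausted by convex sets, each in the interior of the next.
\item Convex sets are Stein compacts.
\item For every compact $L\subset X$ some holomorphic map $X\to\C^n$ is injective on $L$.
\end{itemize}
The third follows from the compactness of $L\times L$, because global holomorphic functions separate points and embed a neighborhood of each point.

Let $\cH$ be the real vector space of real parts of functions in $\cO(X)$.

\begin{lemma}\label{pairs}
Let $M$ be convex, $u\in\cH$ and $r<r'$. Then $M\cap\{u\leq r\}$, $M\cap\{u\geq r\}$ and $M\cap\{u=r\}$ are convex, and $A=M\cap\{u\leq r'\}$, $B=M\cap\{u\geq r\}$ form a $\cC$-pair.
\end{lemma}

\begin{proof}
Convexity follows from $e^{\pm u}=|e^{\pm g}|$, where $u=\operatorname{Re}g$. In particular $A$, $B$, $A\cap B$ and $A\cup B=M$ are convex. So they are Stein compacts, and $A\cap B$ is $\cO(B)$-convex. Finally $u<r$ on $A\setminus B$ and $u>r'$ on $B\setminus A$.
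\end{proof}

\begin{lemma}\label{embed}
Let $K\subset L$ be convex and let $U\supset K$ be open. For some $d$ there is a map $\varphi\colon X\to\R^d$ with components in $\cH$ which is injective on $L$ and satisfies $K\subset L\cap\{|\varphi|\leq1\}\subset U$, where $|\cdot|$ is the Euclidean norm.
\end{lemma}

\begin{proof}
By compactness there are $g_1,\dots,g_l\in\cO(X)$ with $|g_j|<1$ on $K$ and $\max_j|g_j|>1$ on $L\setminus U$. Let $\iota\colon X\to\C^n$ be holomorphic and injective on $L$. Take $\varphi=(\varepsilon\iota,g_1^k,\dots,g_l^k)$ with $\varepsilon>0$ small and $k$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Restrictions are continuous, so it suffices to prove the statement with $K$ replaced by a larger set over which $f$ still lies in $\Phi$. By Lemma~\ref{embed} we may therefore assume that
$$K=L\cap\{|\varphi|\leq\rho\},$$
where $\varphi\in\cH^d$ is injective on $L$ and $\rho\in\R$. We argue by induction on $d\geq0$, for all such data and all balls at once. A negative $\rho$ gives $K=\emptyset$, in which case every solution is controlled.

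\emph{A minimal counterexample.} Call a convex set $M$ with $K\subset M\subset L$ \emph{bad} if $f$ has no controlled solution over $M$, and suppose that $L$ is bad. The intersection of a chain of bad sets is bad, because every neighborhood of it contains a member of the chain. By Zorn's lemma there is a minimal bad set $M$. The constant deformation shows that $M\neq K$, and then Lemma~\ref{point} shows that $M$ has at least two points. For $d=0$ this is already a contradiction.

\emph{The cap.} Let $p$ be a point where $|\varphi|$ attains its maximum on $M$. Then $p\notin K$ and $\varphi(p)\neq0$. Put $u=\langle\varphi,\varphi(p)\rangle\in\cH$. For $x\in M\setminus\{p\}$ we have
$$0<|\varphi(x)-\varphi(p)|^2\leq2\bigl(u(p)-u(x)\bigr).$$
Hence the cap $B=M\cap\{u\geq r\}$ shrinks to $p$ as $r$ increases to $u(p)$. Fix $r<u(p)$ so that $B$ misses $K$, lies in one of the open sets $U$ of Theorem~\ref{t1}, and carries a solution of $f$. The last is possible by Lemma~\ref{point}.

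\emph{The remainder.} The convex set $M\cap\{u\leq r\}$ contains $K$ but not $p$. By minimality $f$ has a controlled solution over it. Extend this solution by Lemma~\ref{extend} to a deformation over $M$, and call its endpoint $a$. Then $a$ lies in $\Phi$ over $M\cap\{u\leq r\}$, and $\cN$ is a control set for $a$. A controlled solution of $a$ over $M$ will give the desired contradiction. Over $B$ the problem $a$ has a solution $h_s$: return to $f$ and then follow a solution of $f$. Put $b=h_1$.

\emph{The slice.} Over $S=M\cap\{u=r\}$ both ends $a$ and $b$ of $h_s$ lie in $\Phi$. Thus $h$ is itself a problem over $S$, with ball $\D\times I$. The orthogonal projection of $\varphi$ to $\varphi(p)^\perp\cong\R^{d-1}$ is injective on $S$. By induction, with $K=\emptyset$, the problem $h$ has a solution $k_{s,t}$ over $S$. Its endpoint $c_s=k_{s,1}$ is a deformation in $\Phi$ from $a$ to $b$.

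\emph{Gluing.} Put $A=M\cap\{u\leq r'\}$, with $r'>r$ so close to $r$ that $a$ lies in $\Phi$ over $A$ and $k$ solves $h$ over $A\cap B$. By Lemma~\ref{pairs} and the choice of $B$, Definition~\ref{flexible} applies to the triple $(a,b,c_s)$. As $K^\circ\subset A^\circ$, it gives a deformation $(a_t,b_t,c_{s,t})$ in $\Phi$ such that $a_t|K^\circ\in\cN$ and $c_{s,1}$ is independent of $s$. Now concatenate, in the variable $t$, the three deformations of triples of formal families
$$(a,\,h_t,\,h_{s\cdot t}),\qquad(a,\,b,\,k_{s,t}),\qquad(a_t,\,b_t,\,c_{s,t}).$$
The result $(\alpha_t,\beta_t,\gamma_{s,t})$ starts at $(a,a,a)$. Represent it on open sets $U_A\supset A$, $U_B\supset B$ and $W\supset A\cap B$, with $W\subset U_A\cap U_B$ and $\gamma_{0,t}=\alpha_t$, $\gamma_{1,t}=\beta_t$ over $W$. Let $N=\{u\geq r\}$ and define
$$F_t=\begin{cases}
\alpha_t&\text{over }U_A\cap\{u<r\},\\
\gamma_{[N],t}&\text{over }W,\\
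\beta_t&\text{over }U_B\cap\{u>r\}.
\end{cases}$$
These open sets cover $M$ and the definitions agree on the overlaps. So $F_t$ is a deformation of $a$ over $M$. Its endpoint lies in $\Phi$, because $a_1$, $b_1$ and $c_{s,1}$ do and $c_{s,1}$ is independent of $s$. Near $K$ we have $u<r$ and hence $F_t=\alpha_t$, so $F_t$ is controlled. Thus $M$ is not bad, a contradiction.
\end{proof}

\subsection{The proof of Theorem~\ref{t1}}

\begin{proposition}\label{global}
Every problem $f$ over $X$ has a solution over $X$.
\end{proposition}

\begin{proof}
Exhaust $X$ by convex sets $K_n\subset K_{n+1}^\circ$ with $K_0=\emptyset$. Proposition~\ref{main} and Lemma~\ref{extend} successively give deformations $f^n_t$ over $X$, $n\geq0$, with $f^0_0=f$ and $f^{n+1}_0=f^n_1$, such that $f^n_t$ lies in $\Phi$ over $K_n$ and $f^n_1$ lies in $\Phi$ over $K_{n+1}$. In case (2), $f^n_t|K_n^\circ$ is independent of $t$. In case (1), let $d_m$ be the metric of $\Phi(K_m^\circ)$ and choose the control sets so that
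\begin{equation}\label{small}
d_m\bigl(f^n_t(y),f^n_0(y)\bigr)<2^{-n}\qquad(m\leq n,\ y\in\D,\ t\in I).\tag{$*$}
\end{equation}
Run $f^n$ during the time interval $[1-2^{-n},1-2^{-n-1}]$. Over $K_m^\circ$ the deformations with $n\geq m$ form a continuous map $\D\times[1-2^{-m},1)\to\Phi(K_m^\circ)$. It converges uniformly as $t\to1$ in case (1), by \eqref{small} and completeness, and it is independent of $t$ in case (2). Adding the limit at $t=1$, and the first $m$ deformations at the beginning, we get a solution of $f$ over $K_m^\circ$. These solutions are compatible as $m$ varies, so they define one over $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $f\colon\D\to\Psi(X)$ be continuous with $f(\partial\D)\subset\Phi(X)$. Proposition~\ref{global} gives a deformation $H$ of formal families from $f$ to a continuous map $g\colon\D\to\Phi(X)$. When $\D$ is a point, this shows that $\Phi(X)$ is nonempty if $\Psi(X)$ is. The converse is trivial.

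Suppose that $\Psi$ also satisfies (1) or (2). Then Proposition~\ref{global} applies to the identity $\Psi\hookrightarrow\Psi$. For this inclusion $H$ is a problem with ball $\D\times I$. The endpoint of a solution is a continuous map $\D\times I\to\Psi(X)$ with the same boundary values as $H$, that is, a homotopy from $f$ to $g$ relative to $\partial\D$. Since $\D$ and $f$ were arbitrary, $\Phi(X)\hookrightarrow\Psi(X)$ is a weak homotopy equivalence.
\end{proof}

\begin{remark}
Flexibility was used only for the pairs of Lemma~\ref{pairs} with $B$ small. In applications it is therefore enough to verify it for these.
\end{remark}

\appendix

\section{The proof of Theorem~\ref{t2}}

Let $X$ and $\Phi\hookrightarrow\Psi$ be as in Theorem~\ref{t2}. \emph{Flexible} will mean weakly flexible in case (1) and ordered flexible in case (2). All families here are ordinary ones, and a solution of a $\Psi$-family is a deformation of it to a $\Phi$-family.

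We use complexes as in~\cite{FP,Gromov89,Studer}. Let $(A_i)$ be a locally finite collection of compact sets, and put $A_\sigma=\bigcap_{i\in\sigma}A_i$ for finite nonempty sets $\sigma$ of indices. A \emph{complex} on $(A_i)$ consists of families $c_\sigma(y,\mu)$ over $A_\sigma$, with balls $\D\times\Delta(\sigma)$, such that $c_\sigma$ restricts to $c_\tau$ for $\tau\subset\sigma$. It is \emph{constant} if the $c_\sigma$ are independent of $\mu$, and \emph{pinned} if this holds for $y\in\partial\D$. After shrinking neighborhoods, the sheaf axiom identifies constant complexes with families over $\bigcup A_i$. Deformations of complexes are again fixed on $\partial\D$.

The first lemma adapts the method of Uspenskij's selection theorem~\cite{Uspenskij} and uses Ostrand's decomposition of covers~\cite{Ostrand}, whose proof we include.

\begin{lemma}\label{initial}
Let $f$ be a $\Psi$-family over $X$ with boundary values in $\Phi$. On some flexible cover for $\Phi$, the constant complex $f$ can be deformed to a $\Phi$-valued complex.
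\end{lemma}

\begin{proof}
Over a point, solutions of $f$ parametrized continuously by a finite simplicial complex extend to solutions parametrized by its cone (a single vertex if the complex is empty). Indeed, add one simplex $\Delta$ at a time. The extension is then prescribed on the ball
$$J=(\D\times\Delta\times\{0\})\cup(\partial(\D\times\Delta)\times I),$$
with values in $\Phi$ on $\partial J$. Definition~\ref{local} extends it to $J\times I$, with values in $\Phi$ on $(J\times\{1\})\cup(\partial J\times I)$. Identify $J\times I$ with $\D\times\Delta\times I$ by a homeomorphism which is the identity on $J=J\times\{0\}$.

Next we construct locally finite covers $\cU_0,\cU_1,\dots$ by compact sets whose interiors cover $X$. Call a finite subset $\sigma$ of their disjoint union \emph{mixed} if it has at most one member from each $\cU_k$. Along with the covers we construct, for all nonempty mixed $\sigma$, solutions $h_\sigma$ of $f$ over $\bigcap\sigma$ which are parametrized by $\Delta(\sigma)$ and compatible with faces.

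Suppose this is done for the $\cU_j$ with $j<k$. For $x\in X$, the mixed $\sigma$ with $x\in\bigcap\sigma$ form a finite simplicial complex $P_x$. Extend the corresponding $h_\sigma$ to solutions $h^x$ parametrized by the cone over $P_x$. Let $O_x$ be an open neighborhood of $x$ on which $h^x$ is defined and extends these $h_\sigma$, and which meets only those members of the earlier covers that contain $x$. Choose $\cU_k$ to refine $(O_x)$, and for each $U\in\cU_k$ fix $x$ with $U\subset O_x$. If $U$ meets $\bigcap\sigma$, then $\sigma\in P_x$, and we let $h_{\sigma\cup\{U\}}$ be the restriction of $h^x$ to the cone over $\Delta(\sigma)$. The apex gives $h_{\{U\}}$. This completes the step.

We claim that there are collections $\cV_k$ of pairwise disjoint open sets, with $\cV_k$ refining $\cU_k$, which together cover $X$. To each set $K$ of the exhaustion allot its own block of $\dim K+1$ indices $k$. Cover $K$ by finitely many open sets $G_i$ which refine all $\cU_k$ in the block, such that no point of $K$ lies in more than $\dim K+1$ of them. Choose continuous $\lambda_i\geq0$ on $X$, vanishing outside $G_i$ and without common zero on $K$. The open sets
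$$\Bigl\{\min_{i\in\tau}\lambda_i>\max_{i\notin\tau}\lambda_i\Bigr\},\qquad1\leq|\tau|\leq\dim K+1,$$
cover $K$, where an empty maximum is $0$. Each lies in some $G_i$, and those with the same $|\tau|$ are disjoint. Sorting them by $|\tau|$ proves the claim.

Let $(A_i)$ be a flexible cover refining $\bigcup\cV_k$. Assign to each $A_i$ a member of some $\cV_k$ containing it, and to each member of $\cV_k$ a member of $\cU_k$ containing it. Call the composite assignment $v$. If $A_\sigma\neq\emptyset$, then $v(\sigma)$ is mixed, by disjointness. The pullbacks of the $h_{v(\sigma)}$ under the simplicial maps $\Delta(\sigma)\to\Delta(v(\sigma))$ form the required deformation.
\end{proof}

The second lemma is the gluing argument of~\cite{FP} and~\cite[Section 2.4]{Studer}.

\begin{lemma}\label{collapse}
On a flexible cover $(A_i)$ for $\Phi$, every pinned $\Phi$-valued complex can be deformed in $\Phi$ to a constant one.
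\end{lemma}

\begin{proof}
Put $K_n=A_1\cup\dots\cup A_n$. Write the points of $\Delta(\sigma\cup\{n\})$ as $(1-s)\mu+s\delta_n$. Then a pinned complex on $(A_1,\dots,A_n)$ is the same as a triple $(a,b,c_s)$, where $a$ is a pinned complex on $(A_i)_{i<n}$, $b$ is a family over $A_n$, and $c_s$ is a deformation of complexes on $(A_i\cap A_n)_{i<n}$ from $a$ to $b$. Any deformation $a_t$ of $a$ extends to the triple: keep $b$ and put
$$c_{s,t}=\begin{cases}a_{t-(1+t)s}&\text{if }(1+t)s\leq t,\\ c_{(1+t)s-t}&\text{otherwise.}\end{cases}$$

We first prove the assertion for flexible strings, by induction on their length $n$ and for all balls. The case $n=1$ is trivial. For $n>1$, make $a$ constant by induction and extend this deformation to the triple. Now $c$ is a pinned complex with ball $\D\times I$ on a string of length $n-1$, so it can be made constant with $a$ and $b$ fixed. Definition~\ref{flexible} for the pair $(K_{n-1},A_n)$ finishes the step. If $a$ is constant at the outset, then only this last deformation changes it. In that case it stays constant, and over $K_{n-1}^\circ$ it moves arbitrarily little in case (1) and not at all in case (2).

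By the formula above, a deformation on an initial segment extends to the whole cover, one member at a time. We thus obtain successive deformations of the given complex, the $n$-th of which is given on $(A_1,\dots,A_n)$ by a $\Phi$-family $f^n_t$ over $K_n$ and ends constant on $(A_1,\dots,A_{n+1})$. We arrange \eqref{small} in case (1), and that $f^n_t|K_n^\circ$ is independent of $t$ in case (2). Concatenate as in Proposition~\ref{global}. Given $\sigma$, local finiteness provides $m\geq\max\sigma$ with $A_\sigma\subset K_m^\circ$. From the $m$-th deformation on, the $\sigma$-component is represented on the fixed neighborhood $K_m^\circ$ by the $f^n_t$, so it extends continuously to $t=1$. The limit complex is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $f\colon\D\to\Psi(X)$ be continuous with $f(\partial\D)\subset\Phi(X)$. Lemmas~\ref{initial} and~\ref{collapse} give a deformation $H$ of complexes on a cover $(A_i)$ from $f$ to some $g\colon\D\to\Phi(X)$. This proves the first conclusion.

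For the second, regard $H$ as a pinned complex with ball $\D\times I$, and fix representatives of its components with boundary values given by $f$ and $g$. Each $x$ has an open neighborhood $O_x$ which meets only the $A_i$ containing $x$, and on which the $H_\sigma$ with $x\in A_\sigma$ are defined and compatible. Open covers of paracompact Hausdorff spaces have open star refinements. So there is a flexible cover $(B_j)$ for $\Psi$ such that members with a common point lie in a single $O_x$. For each nonempty $B_j$ choose $i(j)$ with $A_{i(j)}\cap B_j\neq\emptyset$. If $B_\tau\neq\emptyset$, then $\bigcup_{j\in\tau}B_j\subset O_x$ for some $x$, and hence $x\in A_{i(\tau)}$. The $H_{i(\tau)}$ therefore pull back to a pinned complex on $(B_j)$ with the same boundary values. Lemma~\ref{collapse} for $\Psi$ turns it into a homotopy in $\Psi(X)$ from $f$ to $g$ relative to $\partial\D$.
\end{proof}

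\end{document}
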